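\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{exam}{Example}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eb}{\bar{e}}
\newcommand{\ul}{\underline}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\it #1:}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\allowdisplaybreaks

\title{Optimal Noiseless Models for\\ Networks of Wiretap Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which noiseless links can stand in for a noisy wiretap channel in a network. Dikaliotis, Yao, Ho, Effros and Kliewer stated that a degraded, simultaneously maximizable channel is equivalent to a noiseless one of the same capacities, provided it is never tapped together with another link. We show that this is false, even for one erasure channel in an acyclic unicast network. We then determine all upper and all lower bounding noiseless models of every finite-alphabet wiretap channel. For a link that cannot be tapped, the least upper bounding rate is the maximum of Wyner's common information, which can exceed the capacity by any factor. For single-link eavesdroppers and channels with no unused input letter, separation holds in all networks exactly when the main channel is essentially noiseless.
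\end{abstract}

\section{Introduction}

Secrecy can be drawn from channel noise, as in Wyner's wiretap channel~\cite{wyner}, or from path diversity, as in the secure network coding of Cai and Yeung~\cite{cai}. Without secrecy constraints, Koetter, Effros and M\'edard~\cite{kem} proved that a noisy link can be exchanged for a bit pipe of equal capacity. Dikaliotis et al.~\cite{dyhek} proposed a secure version for physically degraded channels in which one input law maximizes both $I(X;Y)$ and $I(X;Z)$. Their model has a confidential link of rate $\max I(X;Y)-\max I(X;Z)$ and a public link of rate $\max I(X;Z)$. Their Theorem~2 states that this model always gives an outer bound. Their Theorem~3 states that it is exact if the link is never tapped together with another one. We know of no later extension or correction.

Both statements are false. We disprove them and replace them by sharp results, which cover channels that are neither degraded nor simultaneously maximizable.
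\begin{itemize}
\item Theorem~\ref{thm:upper} finds all noiseless models that give an outer bound in every network. For a link that cannot be tapped, the threshold rate is Wyner's common information, maximized over the input law.
\item Theorem~\ref{thm:equiv} proves equivalence for a singly tapped link whose main channel is essentially noiseless. It does the same for a degraded link with no tapped link downstream.
\item Theorem~\ref{thm:fail} gives a counterexample for every channel whose capacity-achieving input is subject to nontrivial noise. It uses one unicast, one noisy link and single-link eavesdroppers. Its proof needs only Section~\ref{sec:model} and can be read first.
\item Theorem~\ref{thm:lower} finds all noiseless models that give an inner bound in every network.
\end{itemize}
The proof sketched in~\cite{dyhek} emulates the channel with a random codebook. On average over codebooks the emulation is faithful. A fixed codebook, however, is known to the eavesdropper, and the randomness that went into it no longer hides anything. We build networks that detect this loss.

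We borrow several ideas. Secrecy constraints were used to force the contents of links by Chan and Grant~\cite{chan}, and with a single unicast by Huang et al.~\cite{huang}. The auxiliary variables in Theorem~\ref{thm:fail} are Csirmaz's~\cite{csirmaz}. The region in Theorem~\ref{thm:upper} is a variant of Winter's cost of forming a secret correlation~\cite{winter}, with degradation relaxed to the less noisy order; that relaxation was used for key agreement in~\cite{ggk}. Its direct part is channel synthesis~\cite{cuff} by random binning~\cite{osrb}. The region in Theorem~\ref{thm:lower} is known from point-to-point public and private communication~\cite{wilde}. The main new tool is Lemma~\ref{lem:rigid}, a network that forces an arbitrary code to reproduce a prescribed joint distribution, and not only its entropies.

We treat finite alphabets only. We do not determine the best upper bounding models when only single taps are allowed, and our dichotomy for that case (Corollary~\ref{cor:dich}) excludes channels with unused input letters.

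\section{Model and Preliminaries}\label{sec:model}

A network $\N$ is a finite directed multigraph, possibly with cycles, whose links act independently. A link is of one of two kinds. It may be a memoryless wiretap channel $p(y,z|x)$ with finite alphabets: the tail sends $X$, the head receives $Y$, and an eavesdropper on the link sees $Z$. Or it may be a noiseless wiretap channel $\C(R_c,R_p)$, which delivers $\lfloor tR_c\rfloor$ confidential and $\lfloor tR_p\rfloor$ public bits in its first $t$ steps and shows the public ones to the eavesdropper. We call $\C(r,0)$ a confidential pipe and $\C(0,r)$ a public pipe.

The messages $W$ are independent uniform bit strings, each with one source and a set of sinks. The \emph{view} of a node consists of its messages, its private randomness and the outputs it has received. We write $\Phi_{\mathcal I}$ for the joint view of a set $\mathcal I$ of nodes. In a \emph{solution} of blocklength $n$, each node computes its inputs at each of $n$ steps from its current view.

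An adversarial set $A$ is a family of sets of links, and $Z^E$ is everything seen on $E\in A$. A link in no $E\in A$ is \emph{invulnerable}. The region $\Rg(\N,A)$ is the closure of the rate vectors that admit solutions with arbitrarily small error probability and arbitrarily small $\max_{E\in A}I(W;Z^E)/n$.

This is the model of~\cite{dyhek}, except that we do not limit the private randomness of a node to its total outgoing capacity. Theorem~\ref{thm:fail} holds under either convention.

Throughout, $\eb$ is a link from $i$ to $j$ that carries a fixed channel $p(y,z|x)$, and $C=\max_{p(x)}I(X;Y)$. Replacing this channel by $\C(R_c,R_p)$ gives the network $\N_{\eb}(R_c,R_p)$.

\begin{dfn}
The pair $(R_c,R_p)$ is an \emph{upper model} of the channel if
\begin{equation}\label{eq:incl}
\Rg(\N,A)\subseteq\Rg(\N_{\eb}(R_c,R_p),A)
\end{equation}
for every network $\N$ containing $\eb$ and every $A$. It is a \emph{lower model} if the reverse inclusion always holds.
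\end{dfn}

Logarithms are binary, and we omit the rounding of large block lengths. An underline denotes $N$ independent copies. We use two standard facts about a random linear hash of $\ul S$ with $Nr$ bits, where $(S,O)$ is a pair of finite random variables~\cite{ck,osrb}. If $r>H(S|O)$, then the hash and $\ul O$ determine $\ul S$ with probability tending to $1$. If $r<H(S|O)$ or $r=0$, then the hash is \emph{nearly uniform given} $\ul O$: in total variation, it is within $o(1)$ of being uniform and independent of $\ul O$. Fixed hashes can meet finitely many such requirements at once. A change of $o(1)$ in total variation changes the entropy of a variable with $2^{O(N)}$ values by $o(N)$.

\begin{dfn}
A \emph{protocol of length $n$} has finitely many rounds, and its inputs depend only on earlier rounds. In each round each link is used a prescribed amount. In total each noisy link is used at most $n$ times, and each $\C(R_c,R_p)$ carries at most $nR_c$ confidential and $nR_p$ public bits.

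The protocol is \emph{$\delta$-good for $R$} if its rates are at least $R-\delta$, each message has entropy at most $n\delta$ given the view of any of its sinks, and $I(W;Z^E)\le n\delta$ for all $E\in A$.
\end{dfn}

We can \emph{stagger} $L$ independent copies of a $k$-round protocol over $L+k-1$ slots by running round $s-l+1$ of copy $l$ in slot $s$. Each slot then fits in $n$ time steps. The next lemma is a routine use of repetition and binning, as in~\cite{mga}.

\begin{lemma}\label{lem:good}
$R\in\Rg(\N,A)$ if and only if there is a $\delta$-good protocol for $R$ for every $\delta>0$.
\end{lemma}
\begin{pf}
Necessity is Fano's inequality. Conversely, stagger $L$ copies of a $\delta$-good protocol. For each message take a surjective linear hash of its $L$ copies with $2Ln\delta$ bits, or the whole message if that is shorter. Choose it so that each sink can decode from the hash and its view as $L\to\infty$.

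Given all the hashes, the messages are independent and uniform on cosets. The hashes are functions of $W$, so conditioning on them does not increase $I(W;Z^E)$. By Markov's inequality, some value of the hashes gives a solution with vanishing error, leakage $O(\delta)$ per step, and rates at least $R-O(\delta)$. Longer hashes give any smaller rates.
\end{pf}

All our converses use the following construction. A \emph{wide} pipe has a finite rate that is large enough for the scheme being described. The converse bounds do not depend on that rate.

\begin{dfn}
Let $\mathcal H$ be an acyclic network without messages. A \emph{test} $b=(\mathcal I,\mathcal J,E,r_b)$ consists of two sets of nodes, a set of links and a rate. Given finitely many tests, form $\mathcal H^+$ by adding a source, a sink, and for each test two nodes $s_b,d_b$ with these links:
\begin{itemize}
\item wide confidential pipes to $s_b$ from the source and from each node of $\mathcal I$;
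\item wide confidential pipes to $d_b$ from each node of $\mathcal J$;
\item a wide public pipe $c_b$ from $s_b$ to $d_b$;
\item a confidential pipe of rate $r_b$ from $d_b$ to the sink.
\end{itemize}
The network $\mathcal H^+$ has one message, from the source to the sink. Its adversarial set consists of the sets $E\cup\{c_b\}$.
\end{dfn}

\begin{lemma}\label{lem:test}
Let $r=\sum_b r_b$.

(a) Suppose each test has a triple $(S,S',S'')$ with $r_b\le I(S;S')-I(S;S'')$. Suppose that for each $\delta>0$ a protocol of length $(1+\delta)N$ for $\mathcal H$ achieves the following for all tests, with probability tending to $1$: the nodes of $\mathcal I$ jointly hold $\ul S$, those of $\mathcal J$ jointly hold $\ul S'$, and $Z^E$ is a function of $\ul S''$. Then the secrecy capacity of $\mathcal H^+$ is $r$.

(b) If the secrecy capacity of $\mathcal H^+$ is at least $r-\Delta$, then for each $\epsilon>0$ some solution satisfies, for all tests,
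\[
I(\Phi_{\mathcal I};\Phi_{\mathcal J}\,|\,Z^E)\ge n(r_b-\Delta-\epsilon).
\]
\end{lemma}
\begin{pf}
(a) This is one-way key agreement~\cite{maurer}. Split the message into parts of $N(r_b-2\delta)^+$ bits. If part $b$ is nonempty, $s_b$ sends on $c_b$ a hash of $\ul S$ of rate $H(S|S')+\delta$, followed by the part padded with a second hash of $\ul S$. Node $d_b$ recovers $\ul S$ and forwards the part. The two hashes have total rate below $H(S|S'')$, so they are nearly uniform given $\ul S''$. The pipes into the sink show that $r$ cannot be exceeded.

(b) Take a $\delta$-good solution. Let $\Gamma$ be the content of $c_b$, and $D$ that of the pipe from $d_b$ to the sink. The other pipes into the sink have total rate $r-r_b$, so
\begin{align*}
n(r_b-\Delta-2\delta)&\le I(W;D)\le I(W;\Gamma,Z^E,\Phi_{\mathcal J})\\
&\le n\delta+I(W,\Gamma;\Phi_{\mathcal J}|Z^E)\\
&\le n\delta+I(\Phi_{\mathcal I};\Phi_{\mathcal J}|Z^E).
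\end{align*}
For the last step, note that no link enters $\mathcal H$. So $(W,\Gamma)$ is a function of $\Phi_{\mathcal I}$ and of variables independent of everything in $\mathcal H$.
\end{pf}

Wyner's common information~\cite{wynerci} is
\[
K(X;Y)=\min_{X-U-Y}I(X,Y;U).
\]
We write $K(X;Y|Q)$ for its average over the values of $Q$. Combining auxiliary variables gives
\begin{equation}\label{eq:Kchain}
K(X;Y|Q)\le I(X,Y;U|Q)+K(X;Y|Q,U)
\end{equation}
for any $U$. The function $H(X,Y)-K(X;Y)$ of the joint law is the concave envelope of the entropy restricted to product laws. It is concave and upper semicontinuous on a simplex, hence continuous. Also $K$ vanishes where $I(X;Y)$ does. By compactness, for fixed alphabets of $X$ and $Y$,
\begin{equation}\label{eq:Ksmall}
I(X;Y|Q)\to0\quad\text{implies}\quad K(X;Y|Q)\to0 .
\end{equation}

\begin{dfn}
Let $(X,Y,Z)\sim p(x)p(y,z|x)$. A finite random variable $Q$ with $Q-(X,Y)-Z$ is \emph{dominated} if
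\begin{equation}\label{eq:dom}
H(V|V',Q)\ge H(V|V',Z)
\end{equation}
for all finite $V,V'$ with $(V,V')-(X,Y)-(Q,Z)$. Let $\mathcal U(p)$ be the closure of the set of $(R_c,R_p)\ge0$ such that, for some dominated $Q$,
\begin{align*}
R_c&\ge K(X;Y|Q),\\
R_c+R_p&\ge I(X,Y;Q)+K(X;Y|Q).
\end{align*}
Put $\mathcal U=\bigcap_{p(x)}\mathcal U(p)$ and $K^*=\max_{p(x)}K(X;Y)$.
\end{dfn}

Condition~\eqref{eq:dom} says that $Z$ is less noisy than $Q$ as an observation of $(X,Y)$. Any degraded version of $Z$ satisfies it.

\section{Main Results}

We begin with the exact form of the outer bound.

\begin{theorem}\label{thm:upper}
For every wiretap channel:

(i) $(R_c,R_p)$ is an upper model if and only if it lies in $\mathcal U$.

(ii) Inclusion~\eqref{eq:incl} holds whenever $\eb$ is invulnerable if and only if $R_c+R_p\ge K^*$.

In either case, if the condition fails, then~\eqref{eq:incl} fails in an acyclic network with a single unicast.
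\end{theorem}

\begin{pf}[Proof of sufficiency]
Part (ii) follows from (i) with $Z$ and $Q$ constant, since public and confidential bits are interchangeable on an invulnerable link. So let $(R_c,R_p)\in\mathcal U$. If $R_c+R_p=0$, then $Y$ is independent of $X$ and node $j$ can draw it itself. Assume $R_c+R_p>0$.

Fix a $\delta$-good solution for $\N$ of blocklength $n$. Write $X_t,Y_t,Z_t$ for the variables on $\eb$, and $\Omega$ for all variables of the solution except $Z^n$. We adjoin $(Q_t,U_t)$ for $t=1,\dots,n$ in turn. Given $Q^{t-1}$, the input $X_t$ has some law $p$. The definition of $\mathcal U(p)$ supplies a dominated $Q$, and we take $U$ attaining $K(X;Y|Q)$. Draw $(Q_t,U_t)$ from $(X_t,Y_t)$ accordingly, with fresh randomness. We may arrange that
\begin{align*}
I(X_t,Y_t;U_t|Q^t)&\le R_c+\delta,\\
I(X_t,Y_t;Q_t,U_t|Q^{t-1})&\le R_c+R_p+\delta .
\end{align*}
Given $(Q^t,U_t)$, the output $Y_t$ is independent of $X_t$ and of the past.

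Let $E=E'\cup\{\eb\}\in A$ with $\eb\notin E'$. No node sees $Z_t$. So, given $Q^{t-1}$, we may apply~\eqref{eq:dom} with $V=W$ and $V'=(Z^{E'},Z_{t+1}^n)$. Doing so for each $t$ yields
\begin{equation}\label{eq:hybrid}
I(W;Z^{E'},Q^n)\le I(W;Z^E)\le n\delta .
\end{equation}

Take $N$ copies of this system. Let $\Theta_t,J_t$ be hashes of $\ul Q_t$, and $\Theta_t',J_t'$ hashes of $\ul U_t$, with rates
\begin{align*}
\Theta_t&:\ (H(Q_t|X_t,Y_t,Q^{t-1})-\delta)^+,\\
J_t&:\ I(X_t,Y_t;Q_t|Q^{t-1})+2\delta,\\
\Theta'_t&:\ (H(U_t|X_t,Y_t,Q^{t})-\delta)^+,\\
J'_t&:\ I(X_t,Y_t;U_t|Q^{t})+2\delta .
\end{align*}
With high probability, these four hashes and $\ul Q^{t-1}$ determine $(\ul Q_t,\ul U_t)$. Moreover, $\Theta_t$ is nearly uniform given $(\ul\Omega,\ul Q^{t-1},\ul U^{t-1})$, and $\Theta'_t$ is nearly uniform given $(\ul\Omega,\ul Q^{n},\ul U^{t-1})$.

Now let $i$ and $j$ share a uniform seed $\Theta=(\Theta_t,\Theta_t')_{t\le n}$ in advance. In round $t$, node $i$ draws $(\ul Q_t,\ul U_t)$ from its conditional law given $(\ul X_t,\ul Q^{t-1},\Theta_t,\Theta'_t)$ and sends $J_t,J_t'$. Node $j$ decodes and draws $\ul Y_t$ from $(\ul Q^t,\ul U_t)$. By induction on $t$, the resulting law is within $o(1)$ of the law above.

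Under that law $\Theta$ is nearly independent of $\ul\Omega$. So sets $E\not\ni\eb$ learn at most $Nn\delta+o(N)$ bits about $\ul W$, even given $\Theta$. Also $(J^n,\Theta^n)$ is a function of $\ul Q^n$, and $\Theta'^n$ is nearly independent of $(\ul\Omega,\ul Q^n)$. By~\eqref{eq:hybrid},
\[
I(\ul W;\ul Z^{E'},J^n|\Theta)\le Nn\delta+o(N).
\]
The equivocations at the sinks are also at most $Nn\delta+o(N)$ given $\Theta$. By Markov's inequality we can fix $\Theta$ so that all these quantities are $O(Nn\delta)$.

The $J'_t$ have at most $Nn(R_c+3\delta)$ bits in total. Together with the $J_t$ they have at most $Nn(R_c+R_p+5\delta)$ bits. Lengthening the protocol by the factor $1+5\delta/(R_c+R_p)$ makes room for them, with at most $3Nn\delta$ bits of the $J_t'$ sent publicly. Lemma~\ref{lem:good} finishes the proof.
\end{pf}

Tests constrain only entropies, and entropies do not determine $K$. For necessity we therefore add a link whose eavesdropper samples individual symbols. This ties any good code to actual sequences with the right distribution. Below, $o(n)$ denotes a quantity whose ratio to $n$ tends to $0$ along the sequence constructed.

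\begin{lemma}\label{lem:rigid}
Fix $p(x)$. Let $T=(T_1,\dots,T_m)$ have a law $\mu$ with finite support $\mathcal T$, where $(T_1,T_2)=(X,Y)$ and $T-(X,Y)-Z$. Suppose~\eqref{eq:incl} holds for all acyclic unicast networks in which $\eb$ is invulnerable. Then there is a sequence of lengths $n$ and of random variables $M=(M_c,M_p)$ and $\hat T\in\mathcal T^n$ such that $H(M_c)\le nR_c$, $H(M_p)\le nR_p$, and
\begin{equation}\label{eq:rig1}
D(P_{\hat T}\|\mu^n)=o(n),\qquad I(\hat T_1;\hat T_2|M)=o(n).
\end{equation}
Here $\hat T_s$ is the length-$n$ sequence of $s$th components. If~\eqref{eq:incl} holds for all acyclic unicast networks, we can also ensure that, for all $\sigma,\sigma'\subseteq\{1,\dots,m\}$,
\begin{equation}\label{eq:rig2}
H(\hat T_\sigma|M_p,\hat T_{\sigma'})\ge nH(T_\sigma|Z,T_{\sigma'})-o(n).
\end{equation}
\end{lemma}

\begin{pf}
\emph{The network.} Fix a small $\theta>0$ and a large $\Lambda$. Give each $t\in\mathcal T$ its own set of $\lceil\Lambda\mu(t)\rceil$ labels, and let $B$ be a uniformly chosen label of $T$. Then $H(B)\ge\log\Lambda$, and there are at most $\Lambda+|\mathcal T|$ labels.

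The network $\mathcal H$ has nodes $i,j,k,k',g_1,\dots,g_m$ and these links:
\begin{itemize}
\item the link $\eb$, and wide pipes from $i$ and $j$ to $k$;
\item for each $s$, a public pipe $e_s$ of rate $H(T_s)$ into $g_s$, from $i$ if $s=1$, from $j$ if $s=2$, and from $k$ otherwise;
\item a link $e_0$ from $k$ to $k'$ that delivers a label without noise. Its eavesdropper sees $O=(O_1,\dots,O_m)$. Independently for each $r$, the symbol $O_r$ is the $r$th component of the labelled tuple with probability $\alpha_r=\theta3^{-r}$, and is an erasure otherwise.
\end{itemize}
The tests, for all $r,s$, are
\begin{align*}
&(\{k'\},\{k\},\emptyset,H(B)),\\
&(\{g_r,g_s\},\{k'\},\emptyset,H(T_r,T_s)),\\
&(\{k'\},\{k\},\{e_0,e_s\},H(B|O,T_s)).
\end{align*}
These leave $\eb$ invulnerable. For~\eqref{eq:rig2} we add, for all $\sigma,\sigma'$, the test
\[
(\{g_s\}_{s\in\sigma},\{k\},\{\eb\}\cup\{e_s\}_{s\in\sigma'},H(T_\sigma|Z,T_{\sigma'})).
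\]
Lemma~\ref{lem:test}(a) applies: $i$ sends $\ul X$ on $\eb$, node $k$ collects $(\ul X,\ul Y)$, draws $\ul T,\ul B$ and sends $\ul B$ on $e_0$, and $e_s$ carries a compressed $\ul T_s$. By~\eqref{eq:incl}, Lemma~\ref{lem:test}(b) applies with $\Delta=0$ after $\eb$ is replaced.

In the resulting solution, let $M$ be the content of $\eb$ and $F_s$ that of $e_s$. Let $\hat B,\hat O$ be the input and eavesdropper sequences on $e_0$, and let $\hat T$ be the sequence labelled by $\hat B$. The private randomness of $k'$ and of the $g_s$ affects nothing in $\mathcal H$. So $H(F_s)\le nH(T_s)$ and
\begin{align}
H(\hat B)&\ge n(H(B)-\epsilon),\label{eq:t1}\\
I(F_r,F_s;\hat B)&\ge n(H(T_r,T_s)-\epsilon),\label{eq:t2}\\
H(\hat B|\hat O,F_s)&\ge n(H(B|O,T_s)-\epsilon).\label{eq:t3}
\end{align}
We let $\theta\to0$, with $\Lambda\to\infty$ so fast and $\epsilon\to0$ so fast that $1/\Lambda$ and $\epsilon$ are $o(\theta)$.

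\emph{The law of $\hat T$.} By~\eqref{eq:t1}, $\hat B$ has divergence $o(\theta n)$ from the uniform law. A uniform label belongs to $t$ with probability at most $\mu(t)+1/\Lambda$. Hence $D(P_{\hat T}\|\mu^n)=o(n)$. It follows that the average law of a letter of $\hat T$ tends to $\mu$, and that
\begin{equation}\label{eq:ent}
H(\hat T_\sigma)=nH(T_\sigma)+o(n)\quad\text{for all }\sigma.
\end{equation}

\emph{Matching $F_s$ with $\hat T_s$.} Inequality~\eqref{eq:t2} with $r=s$ gives $H(\hat B|F_s)\le nH(B|T_s)+o(\theta n)$. Subtracting~\eqref{eq:t3},
\begin{align}
I(\hat B;\hat O|F_s)&\le nI(B;O|T_s)+o(\theta n)\notag\\
&\le n\sum_r\alpha_rH(T_r|T_s)+o(\theta n).\label{eq:up}
\end{align}
By the chain rule, an erasure channel that passes each symbol with probability $\alpha$ reveals at least a fraction $\alpha$ of the conditional entropy of its input sequence. Therefore
\begin{align*}
I(\hat B;\hat O|F_s)&\ge\sum_r\alpha_rH(\hat T_r|F_s,\hat O_1,\dots,\hat O_{r-1})\\
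&\ge\sum_r\alpha_r\bigl[H(\hat T_r|F_s)-I(\hat B;\hat O|F_s)\bigr].
\end{align*}
Put $d_{rs}=H(\hat T_r|F_s)/n-H(T_r|T_s)$. Combining the last display with~\eqref{eq:up} and dividing by $\theta n$ gives
\begin{equation}\label{eq:weights}
\sum_r3^{-r}d_{rs}\le o(1).
\end{equation}

We show by induction on $s$ that
\begin{equation}\label{eq:match}
H(\hat T_s|F_s)+H(F_s|\hat T_s)=o(n).
\end{equation}
For $r<s$, the induction hypothesis and~\eqref{eq:t2} give
\[
H(\hat T_r|F_s)\ge H(F_r|F_s)-o(n)\ge nH(T_r|T_s)-o(n),
\]
so $d_{rs}\ge-o(1)$. For $r>s$ we use
\[
H(\hat T_r|F_s)\ge H(\hat T_r,\hat T_s)-H(F_s)-H(\hat T_s|F_s)
\]
and~\eqref{eq:ent} to get $d_{rs}\ge-d_{ss}-o(1)$. Since $\sum_{r>s}3^{-r}\le3^{-s}/2$, inequality~\eqref{eq:weights} forces $d_{ss}=o(1)$. As $H(F_s)\le H(\hat T_s)+o(n)$, this proves~\eqref{eq:match}.

Finally, $F_1$ is a function of the randomness of $i$, and $F_2$ is a function of $M$ and the randomness of $j$. So $I(F_1;F_2|M)=0$, and~\eqref{eq:match} completes~\eqref{eq:rig1}. The added tests give $H(F_\sigma|M_p,F_{\sigma'})\ge n(H(T_\sigma|Z,T_{\sigma'})-\epsilon)$, and~\eqref{eq:match} turns this into~\eqref{eq:rig2}.
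\end{pf}

\begin{pf}[Proof of necessity in Theorem~\ref{thm:upper}]
Fix $p(x)$ and apply Lemma~\ref{lem:rigid} to a tuple $T$ specified below. Let $\hat S_t=(\hat X_t,\hat Y_t)$ be the $t$th letter of $\hat S=(\hat T_1,\hat T_2)$. Independently of everything, draw $\xi_1,\dots,\xi_n$ uniformly from $[0,1]$ and $\tau$ uniformly from $\{1,\dots,n\}$. Let $Q$ consist of $M_p$, $\tau$, the order of the $\xi_t$, and the letters $\hat S_t$ with $\xi_t<\xi_\tau$.

The law of $\hat S_\tau$ tends to that of $(X,Y)$. The chain rule, taken in the order of the $\xi_t$, gives
\begin{align*}
nH(\hat S_\tau|Q)&=H(\hat S|M_p),\\
nH(\hat S_\tau|Q,M_c)&=H(\hat S|M),\\
nI(\hat X_\tau;\hat Y_\tau|Q,M_c)&\le I(\hat T_1;\hat T_2|M)=o(n).
\end{align*}
With~\eqref{eq:Kchain}, \eqref{eq:Ksmall} and~\eqref{eq:ent}, we obtain
\begin{align}
K(\hat X_\tau;\hat Y_\tau|Q)&\le R_c+o(1),\label{eq:n1}\\
I(\hat S_\tau;Q)+K(\hat X_\tau;\hat Y_\tau|Q)&\le R_c+R_p+o(1).\label{eq:n2}
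\end{align}
For (ii), take $T=(X,Y)$. By~\eqref{eq:Kchain}, \eqref{eq:n2} and continuity, $K(X;Y)\le R_c+R_p$.

For (i) we must also make $Q$ dominated. Fix $\eta>0$ and a finite list of channels $p(v,v'|x,y)$. Let $G$ equal $(X,Y)$ with probability $1-\eta$ and be erased otherwise. For each channel in the list, include two more components in $T$. The first is $(V',G)$. The second is $V_G$, which equals $V$ if $G$ is erased and is blank otherwise. Then $H(V_G|Z,V',G)=\eta H(V|V',Z)$.

Use~\eqref{eq:rig2} with $\sigma=\{1,\dots,m\}$ and $\sigma'=\{1,2\}$. It shows that the law of $\hat T$ given $(M_p,\hat S)$ has average divergence $o(n)$ from the product law $\prod_t\mu(\cdot|\hat S_t)$. Marton's inequality~\cite{marton} says that a law at divergence $D$ from a product law on $n$ letters can be coupled with it so that the expected number of differing letters is at most $\sqrt{nD}$. So, by Fano's inequality, \eqref{eq:rig2} remains true if we redraw $\hat T$ from $\hat S$ through the memoryless channel $\mu(\cdot|x,y)$. Do this, erasing $G_t$ exactly when $\xi_t>1-\eta$. Then
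\begin{align*}
n\eta H(V|V',Z)-o(n)&\le H(V_G^n|M_p,V'^n,G^n)\\
&\le\eta\sum_tH(V_t|V'_t,M_p,(G_u)_{u\ne t}).
\end{align*}
When $\xi_\tau\le1-\eta$, the variable $Q$ is a function of $M_p$, $\tau$, $\xi^n$ and $(G_u)_{u\neq\tau}$. Beyond the erasure pattern, $\xi^n$ carries no information about the other variables. Hence
\begin{equation}\label{eq:n3}
H(V_\tau|V'_\tau,Q)\ge(1-\eta)H(V|V',Z)-o(1).
\end{equation}

It remains to pass to a limit. Let $\pi$ be the law of the posterior $\nu$ of $\hat S_\tau$ given $Q$. It is a probability measure on the simplex over the support of $p(x,y)$. Consider the conditions
\begin{gather*}
\textstyle\int\nu\,d\pi=p(x,y),\qquad \int K(\nu)\,d\pi\le R_c,\\
\textstyle H(X,Y)+\int(K(\nu)-H(\nu))\,d\pi\le R_c+R_p,\\
\textstyle\int H_\nu(V|V')\,d\pi\ge H(V|V',Z)\quad\text{for all }p(v,v'|x,y).
\end{gather*}
By~\eqref{eq:n1}--\eqref{eq:n3}, any finitely many of them can be met with arbitrarily small error. The integrands are continuous and the space of measures is weakly compact. So one $\pi$ meets them all exactly.

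Draw $\nu\sim\pi$ and $(X,Y)\sim\nu$, and let $Q$ now be the cell containing $\nu$ in a fine finite partition of the simplex. Being a function of $\nu$, it is dominated. Uniform continuity of $K$ and $H$ then gives $(R_c,R_p)\in\mathcal U(p)$.
\end{pf}

Next we show where equivalence does hold. Call the main channel \emph{essentially noiseless} if any two of the laws $p(\cdot|x)$ of $Y$ are equal or have disjoint supports.

\begin{theorem}\label{thm:equiv}
Let $\{\eb\}$ be the only member of $A$ that contains $\eb$. Assume one of the following.

(a) The main channel is essentially noiseless. Let $V$ be the class of $X$, where inputs with the same law of $Y$ form one class.

(b) The channel is physically degraded, and no link in a member of $A$ can be reached from $j$. Let $V=X$.

Then $\Rg(\N,A)$ is the closure of
\[
\bigcup_{p(x)}\Rg\Bigl(\N_{\eb}\bigl(I(V;Y)-I(V;Z),\,I(V;Z)\bigr),A\Bigr).
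\]
\end{theorem}

\begin{pf}
Put $\rho(p)=I(V;Y)$ and $\rho_c(p)=I(V;Y)-I(V;Z)$. These equal $H(V)$ and $H(V|Z)$ in case (a), and $I(X;Y)$ and $I(X;Y|Z)$ in case (b). So they are nonnegative, continuous and concave. If $C=0$, both regions are that of $\N$ with $\eb$ deleted. Assume $C>0$.

Let $\N^\circ$ be $\N$ with $\eb$ replaced by an invulnerable noiseless link of unlimited rate. For a protocol of length $n$ that sends $M_1,\dots,M_k$ on this link, put
\[
r=H(M^k)/n,\qquad c=I(W;M^k)/n.
\]
Call $R$ \emph{feasible} if for every $\delta>0$ there are a law $p$ and a $\delta$-good protocol for $\N^\circ$ with $r\le\rho(p)+\delta$ and $c\le\rho_c(p)+\delta$. The feasible rates form a closed set. We show that both regions equal it.

\emph{Rates in either region are feasible.} For a noiseless model, let $M_t$ be the whole content of $\eb$ at step $t$. Now take a $\delta$-good solution for $\N$, and let $p$ be the average input law on $\eb$.

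In case (a), send $M_t=V_t$ and let $j$ draw $Y_t$. By concavity, $r\le\rho(p)$ and
\[
nc\le I(W;Z^n)+\textstyle\sum_tH(V_t|Z_t)\le n\delta+n\rho_c(p).
\]

In case (b), $\eb$ lies on no cycle, so
\[
I(W;Y^n)\le n\delta+I(X^n;Y^n|Z^n)\le n\delta+n\rho_c(p).
\]
Take $N$ copies. Hash $\ul Y_t$ to $\Theta_t$ at rate $(H(Y_t|X_t)-\delta)^+$, and to $M_t$ at rate $I(X_t;Y_t)+2\delta$. As in the proof of Theorem~\ref{thm:upper}, share a uniform seed $\Theta$. Node $i$ draws $\ul Y_t$ given $(\ul X_t,\Theta_t)$ and sends $M_t$, and $j$ decodes $\ul Y_t$. The law changes by $o(1)$, so
\[
I(\ul W;M^n|\Theta)\le NI(W;Y^n)+o(N).
\]
The seed has no effect on the other tapped links, since none can be reached from $j$. Fix the seed that minimizes $c$ plus $\delta^{-1/2}$ times the sum of the normalized equivocations. This gives an $O(\sqrt\delta)$-good protocol with $r\le\rho(p)+2\delta$ and $c\le\rho_c(p)+O(\sqrt\delta)$.

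\emph{Making room.} Let $R$ be feasible. By compactness one $p$ serves for all $\delta$. Fix $\eta>0$, let $p^*$ achieve capacity, replace $p$ by $(p+\eta p^*)/(1+\eta)$, and lengthen the protocols by the factor $1+\eta$. By concavity, for all small $\delta$ we get $\delta$-good protocols for $R/(1+\eta)$ with
\[
r\le\rho(p)-\delta,\qquad c\le\rho_c(p)+\delta .
\]
It suffices to show that $R/(1+\eta)$ lies in both regions.

\emph{The noiseless model.} Take $N$ copies and $\delta'=\delta n/(2k)$. In round $t$ send two hashes of $\ul M_t$, of rates
\[
(H(M_t|W,M^{t-1})-\delta')^+\ \text{ and }\ I(W;M_t|M^{t-1})+2\delta'.
\]
Node $j$ can decode. The first hashes are jointly nearly uniform given $\ul W$. All hashes together have at most $Nn\rho(p)$ bits, and the second ones have at most $Nn(\rho_c(p)+2\delta)$. So everything fits, with at most $2Nn\delta$ bits of the second hashes sent publicly. Apply Lemma~\ref{lem:good}.

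\emph{The noisy network.} Stagger $L$ copies, and let $M_s$ now be the content of slot $s$. Then $H(M_s|M^{s-1})\le nr$ for all $s$. In all but $2k$ slots, $H(M_s|W,M^{s-1})=n(r-c)$.

Take $N$ copies of this, and put $\ell=Nn$. In slot $s$, append $\ell(\rho(p)-r-\delta/2)$ fresh random bits to $\ul M_s$ to form an index $J$. Give each index an independent codeword $V^\ell$ with i.i.d.\ letters of law $p(v)$, and send it through $p(x|v)$. Knowing $\ul M^{s-1}$, node $j$ has at most $2^{\ell(\rho(p)-\delta/4)}$ typical candidates for $J$, so it decodes with high probability.

Up to $o(N)$, the leakage on $\eb$ is at most the sum over slots of $I(O;Z^\ell)$, where $O=(\ul W,\ul M^{s-1})$. Jensen's inequality over the unsent codewords bounds the mean of this term by
\[
\mathbb E\log\Bigl(1+P(J|O)\,\frac{p(Z^\ell|V^\ell(J))}{p(Z^\ell)}\Bigr).
\]
In all but $2k$ slots, the law of large numbers gives
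\[
-\tfrac1\ell\log P(J|O)\to\rho(p)-c-\delta/2\ge I(V;Z)-2\delta .
\]
The bound is then at most $2\delta\ell+o(N)$. The remaining slots are negligible for large $L$. Fix the codebooks by Markov's inequality and apply Lemma~\ref{lem:good}.
\end{pf}

The networks in Lemma~\ref{lem:rigid} use a second noisy link and eavesdroppers on several links. Neither is needed to break equivalence.

\begin{theorem}\label{thm:fail}
Suppose that a capacity-achieving law $p(x)$ gives positive probability to two letters whose laws of $Y$ are neither equal nor disjointly supported. Then there are $\gamma>0$ and an acyclic unicast network $\N$, with $\eb$ as its only noisy link, that have the following property. If $A$ consists of all single links and $R_c+R_p<C+\gamma$, then replacing $\eb$ by $\C(R_c,R_p)$ lowers the secrecy capacity by at least $(C+\gamma-R_c-R_p)/3$. The same holds if $\eb$ is made invulnerable.
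\end{theorem}

\begin{pf}
We use the variables of~\cite{csirmaz}. By hypothesis, there are letters for which
\begin{align*}
a&=p(x_1,y_1),&b&=p(x_1,y_2),\\
c&=p(x_2,y_1),&d&=p(x_2,y_2)
\end{align*}
satisfy $a,b,c>0$ and $ad<bc$. Toss an independent coin that shows heads with probability $q$. On tails put $(U,V)=(X,Y)$. On heads do the same, but change $x_1$ to $x_2$ and $y_1$ to $y_2$. Define
\begin{align*}
\gamma&=I(U;Y)+I(X;V)-I(U;V)-I(X;Y)\\
&=H(X,Y)+H(U,V)-H(U,Y)-H(X,V).
\end{align*}
Terms outside the chosen $2\times2$ submatrix cancel. With $\phi(t)=-t\log t$, this leaves
\begin{align*}
\gamma={}&\phi(a)+\phi(b)+\phi(c)+\phi(d)+\phi(d+(a+b+c)q)\\
&-\phi(a-aq)-\phi(b+aq)-\phi(c+aq)\\
&-\phi(d+bq)-\phi(d+cq).
\end{align*}
This is $aq\log\frac{bc}{ad}+O(q^2)$ if $d>0$, and $aq\log\frac1q+O(q)$ if $d=0$. Fix a small $q$ with $\gamma>0$.

Let $\mathcal H$ have nodes $i,j,o,u,v,g,g'$. Its links are $\eb$, wide pipes $i\to u$, $o\to u$, $j\to v$ and $o\to v$, a pipe $u\to g$ of rate $H(U)$, and a pipe $v\to g'$ of rate $H(V)$. Let $\N=\mathcal H^+$ for the three tests
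\begin{gather*}
(\{g\},\{j\},\emptyset,I(U;Y)),\qquad(\{g'\},\{i\},\emptyset,I(X;V)),\\
(\{g,g'\},\{u,v\},\emptyset,H(U,V)).
\end{gather*}
Let $i$ send $\ul X$ on $\eb$, and let $o$ toss the coins. Then $u$ can compute $\ul U$ and compress it for $g$, and $v$ can do the same with $\ul V$ for $g'$. By Lemma~\ref{lem:test}(a), the sum $r$ of the three test rates is achievable. Nothing in $\mathcal H$ depends on the message, so this scheme is secure against every single link. Only $i$ and $o$ need randomness, and both have wide outgoing pipes.

Now replace $\eb$, and suppose the secrecy capacity is $r-\Delta$. Apply Lemma~\ref{lem:test}(b). Let $M,F,F'$ be the contents of $\eb$, $u\to g$ and $v\to g'$. The view of $j$ is $M$ together with independent randomness. Also $F'$ depends on the view of $i$ only through $M$. So the three tests give
\begin{align*}
I(F;M)&\ge n(I(U;Y)-\Delta-\epsilon),\\
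I(F';M)&\ge n(I(X;V)-\Delta-\epsilon),\\
H(F,F')&\ge n(H(U,V)-\Delta-\epsilon).
\end{align*}
The last inequality and the two pipe rates give $I(F;F')\le n(I(U;V)+\Delta+\epsilon)$. Hence
\begin{align*}
n(R_c+R_p)&\ge I(M;F,F')\\
&\ge I(M;F)+I(M;F')-I(F;F')\\
&\ge n(C+\gamma-3\Delta-3\epsilon).
\end{align*}
Letting $\epsilon\to0$ proves the theorem.
\end{pf}

Together, the last two theorems settle the question of separation for single-link eavesdroppers. The hypothesis below holds for all binary-input channels and all weakly symmetric main channels.

\begin{cor}\label{cor:dich}
Suppose some capacity-achieving input law has full support. The following are equivalent.

(i) There is a set $\mathcal M$ of rate pairs such that, for every $\N$ and for $A$ consisting of all single links, $\Rg(\N,A)$ is the closure of $\bigcup_{(R_c,R_p)\in\mathcal M}\Rg(\N_{\eb}(R_c,R_p),A)$.

(ii) The main channel is essentially noiseless.
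\end{cor}
\begin{pf}
Theorem~\ref{thm:equiv}(a) shows that (ii) implies (i). Assume (i). Consider a unicast from $i$ to $j$ over $\eb$, with a third node that has wide confidential pipes to both and can supply a key. Its secrecy capacity is $C$, and it becomes $R_c+R_p$ when $\eb$ is replaced. So $R_c+R_p\le C$ on $\mathcal M$. If (ii) failed, every model in $\mathcal M$ would lose at least $\gamma/3$ in the network of Theorem~\ref{thm:fail}.
\end{pf}

\begin{exam}
Take the binary erasure channel with erasure probability $\frac12$ and $Z=Y$. It appears in Example~1 of~\cite{dyhek}, where its model is $\C(0,\frac12)$. In the proof of Theorem~\ref{thm:fail} we have $a=b=c=\frac14$ and $d=0$, and $q=\frac1{25}$ gives $\gamma>0.014$. So even a noiseless link of total rate $0.514$ has a strictly smaller secrecy capacity in that network. This contradicts Theorems~2 and~3 of~\cite{dyhek}.

For this channel $K^*=1$. Indeed $K\le H(X)\le1$. For the uniform input, $H(X,Y)=2$ and every product law on the support has at most two atoms, so $K\ge1$. By Theorem~\ref{thm:upper}, no upper model is cheaper than sending the input itself.

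For the binary symmetric channel with crossover probability $(1-\beta)/2$, Wyner's formula~\cite{wynerci} gives
\[
K^*\ge1+h\bigl(\tfrac{1-\beta}2\bigr)-2h\bigl(\tfrac{1-\sqrt\beta}2\bigr),
\]
where $h$ is the binary entropy. As $\beta\to0$, this is asymptotic to $\beta/\ln2$, while $C\sim\beta^2/(2\ln2)$. So the outer bound of~\cite{dyhek} cannot be repaired by any constant factor.
\end{exam}

\subsubsection*{Lower bounding models}

Theorem~4 of~\cite{dyhek} gives lower models with $R_p=0$. We now find all of them. Let $\mathcal L$ be the set of $(R_c,R_p)\ge0$ with
\[
R_p\le I(Q;Y),\qquad R_c\le I(V;Y|Q)-I(V;Z|Q)
\]
for some $Q-V-X-(Y,Z)$. It is closed, by the usual cardinality bounds~\cite{ck}.

\begin{theorem}\label{thm:lower}
$(R_c,R_p)$ is a lower model if and only if it lies in $\mathcal L$.
\end{theorem}
\begin{pf}
Let $(R_c,R_p)\in\mathcal L$, and take a $\delta$-good solution of blocklength $n$ for $\N_{\eb}(R_c,R_p)$. Stagger it, so that each slot carries at most $nR_c$ confidential and $nR_p$ public bits, and take $N$ copies. Send the content $(m_c,m_p)$ of each slot with an independent random superposition code of length $\ell=(1+\delta)Nn$. The cloud centers are $Q^\ell(m_p)$. The satellites are $V^\ell(m_p,m_c,D)$, where $D$ is fresh and uniform with rate slightly above $I(V;Z|Q)$. They are sent through $p(x|v)$. If $R_c=0$, draw $V^\ell$ afresh from $p(v|q)$ instead.

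Each layer has rate zero or below its mutual information, so $j$ decodes with high probability. The conditional soft-covering lemma~\cite{cuff} says that, for each $(m_c,m_p)$, the law of $Z^\ell$ is within expected total variation $o(1)$ of $\prod_tp(z_t|Q_t(m_p))$. The latter depends only on $m_p$. So, for suitable codebooks, the eavesdropper's output can be simulated from the public bits up to $o(1)$. No set in $A$ then learns more than before, up to $o(N)$. Apply Lemma~\ref{lem:good}.

Conversely, let $\mathcal H$ consist of $\eb$ and public pipes $e_c,e_p$, of rates $R_c,R_p$, from $i$ to new nodes $g_c,g_p$. Use the tests
\[
(\{g_c,g_p\},\{j\},\emptyset,R_c+R_p),\quad(\{g_c\},\{i\},\{\eb,e_p\},R_c).
\]
With the noiseless model in place, Lemma~\ref{lem:test}(a) applies: $i$ draws independent sources of entropies $R_c$ and $R_p$ and sends each to $j$ and to its own node. If the model is a lower model, Lemma~\ref{lem:test}(b) applies to the noisy network with $\Delta=0$. The contents $F_c,F_p$ of the two pipes then satisfy $H(F_c,F_p|Y^n)=o(n)$ and
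\begin{align*}
nR_p&\le I(F_p;Y^n)+o(n),\\
nR_c&\le H(F_c|F_p,Z^n)+o(n)\\
&\le I(F_c;Y^n|F_p)-I(F_c;Z^n|F_p)+o(n).
\end{align*}
Put $Q_t=(F_p,Y^{t-1},Z_{t+1}^n)$ and $V_t=(Q_t,F_c)$. Node $i$ has no incoming link, so $Q_t-V_t-X_t-(Y_t,Z_t)$. The first mutual information is at most $\sum_tI(Q_t;Y_t)$. By the Csisz\'ar sum identity~\cite{ck}, the difference equals $\sum_t[I(V_t;Y_t|Q_t)-I(V_t;Z_t|Q_t)]$. Adding a uniform time index to $Q$ and $V$ gives $(R_c,R_p)\in\mathcal L$.
\end{pf}

By Theorems~\ref{thm:upper} and~\ref{thm:lower}, a wiretap channel is equivalent to $\C(R_c,R_p)$ in all networks and for all adversarial sets if and only if $(R_c,R_p)\in\mathcal U\cap\mathcal L$. An invulnerable link is equivalent to a bit pipe in all networks if and only if $K^*=C$.

\end{document}
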